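\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\scrw}{\mathscr{W}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Simply connected homogeneous continua that are not locally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prajs showed that a path-connected homogeneous continuum need not be locally connected, and his list of open problems asks whether a simply connected one must be. We answer this question in the negative. For every $n\geq 0$, we construct an $n$-connected homogeneous continuum of dimension $n+1$ that maps onto the Cantor fan and hence is not locally connected. We also prove that no example of smaller dimension exists.
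\end{abstract}

\section{Introduction}

A continuum, that is, a compact connected metric space, is \textit{homogeneous} if its homeomorphism group acts transitively on it. Since all points of such a space look alike, one may hope to deduce its local structure from global information. For instance, Ungar \cite{Ungar} proved that $2$-homogeneous continua are locally connected. Solenoids and the pseudo-arc are homogeneous without being locally connected, but they also fail to be path connected. K.~Kuperberg asked whether every path-connected homogeneous continuum is locally connected. Prajs \cite{PrajsCurve} gave a counterexample, an inverse limit of covering spaces of the Menger curve.

Prajs' example is one-dimensional and contains simple closed curves, so neither it nor its product with any other continuum is simply connected. The following problem appears in \cite{PrajsList}, under the heading ``Local connectedness of simply connected homogeneous continua.''
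\begin{quote}
\textit{Let $X$ be a simply connected, homogeneous continuum. Must $X$ be locally connected?}
\end{quote}
Local connectedness has accordingly been a separate hypothesis in work on these spaces, such as the theorem of Kallipoliti and Papasoglu \cite{KP} on separation by arcs.

A non-empty space $X$ is \textit{$n$-connected} if every map $S^k\to X$, $0\leq k\leq n$, extends over the ball $B^{k+1}$. The \textit{Cantor fan} is the cone over the Cantor set. We prove that the answer to the problem is negative, and remains so for every finite degree of connectivity.

\begin{theorem}\label{main}
For every $n\geq 0$, there is an $n$-connected homogeneous continuum of dimension $n+1$ that admits a continuous surjection onto the Cantor fan. In particular, there is a two-dimensional, simply connected, homogeneous continuum that is not locally connected.
\end{theorem}

The second statement follows from the first because local connectedness passes to continuous images of continua. The case $n=0$ gives another answer to Kuperberg's question. For $n\geq 1$, we know of no earlier example in any dimension.

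The starting point is the join of $n+2$ Cantor sets, which is $n$-connected and not locally connected, but is not homogeneous. It is a simplex whose points carry Cantor-valued labels, each label being forgotten along a face. Points where a label is forgotten differ from the others. In Section \ref{secmirror}, we define an operation that preserves $n$-connectedness and lets a point cross the places where the old labels are forgotten, at the cost of introducing new labels. We repeat this operation infinitely often. Between repetitions, we use the lemmas of Section \ref{secspans} to build in homeomorphisms of the limit, and we pass to $(n+1)$-skeleta to bound its dimension. The construction is carried out in Section \ref{secproof}.

Several ingredients have antecedents. The labelled spaces are instances of the basic construction in \cite{Davis}. Amalgamation of highly connected maps by pullbacks and skeleta is used by Panagiotopoulos and Solecki \cite{PS} in their approach to the Menger compacta, whose homogeneity in higher dimensions is due to Bestvina \cite{Bestvina}. The idea that extra dimensions allow one to move singular points of a polyhedron is familiar from Hilbert cube topology \cite{West}. Our proof does not rely on the results of these works.

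In Section \ref{secdim}, we show that the dimension in Theorem \ref{main} cannot be lowered.

\begin{theorem}\label{lower}
If a homogeneous continuum $X$ is $n$-connected and $\dim X\leq n$, then $X$ is locally connected.
\end{theorem}

For $n=1$, this already follows from the theorem of Bellamy and Lum \cite{BL} that non-degenerate path-connected homogeneous continua contain simple closed curves.

\section{Preliminaries and Notation}

Throughout, $n\geq 0$ is fixed, $q=n+2$, and $\Sigma=\{1,\dots,q\}$. The Cantor set $C=\Sigma^{\mathbb N}$ is identified with $\Sigma\times C$ by splitting off the first letter. We write $I=[0,1]$ and $t^+=\max\{t,0\}$. All maps are continuous, and distances between maps are uniform distances.

\subsection{Polyhedra}

It is convenient to let \textit{polyhedron} mean compact semialgebraic subset of a Euclidean space. Polyhedra are closed under images, preimages, and fiber products along semialgebraic maps. A polyhedron has semialgebraic triangulations of arbitrarily small mesh in which finitely many given subpolyhedra are full subcomplexes: apply \cite[Theorem 9.2.1]{BCR} and subdivide. All triangulations below are semialgebraic, and simplices are closed.

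A \textit{$UV^n$-map} will mean a semialgebraic map of polyhedra whose fibers are all $n$-connected. Each fiber is a deformation retract of arbitrarily small neighborhoods, so these maps are $UV^n$ in the usual sense. We use the classical lifting lemma for them, which is proved by extending over one skeleton at a time.

\begin{lemma}[\cite{Smale,Lacher}]\label{lifting}
Let $f:L\to K$ be a $UV^n$-map and $0\leq k\leq n$. If $\alpha:S^k\to L$ is a map and $\beta:B^{k+1}\to K$ extends $f\alpha$, then $\alpha$ has extensions $\beta':B^{k+1}\to L$ with $f\beta'$ arbitrarily close to $\beta$.
\end{lemma}

Applying this to restrictions of $f$ shows that the preimage of an $n$-connected subpolyhedron is $n$-connected. Hence compositions of $UV^n$-maps are $UV^n$-maps.

\subsection{Inverse limits and homeomorphisms}

Let $(P_m,d_m)$, $m\geq 0$, be compact metric spaces with $1$-Lipschitz maps $\phi_m:P_{m+1}\to P_m$. We denote the projections of $X=\varprojlim P_m$ by $\pr_m(x)=x_m$, and we use the metric $d(x,y)=\sup_m\min\{2^{-m},d_m(x_m,y_m)\}$. Since $d_m(x_m,y_m)$ is non-decreasing in $m$,
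\begin{equation}\label{metric}
d(x,y)\leq\max\{d_m(x_m,y_m),2^{-m-1}\}\quad\text{for all }m.
\end{equation}
Suppose that maps $f_m:Y\to P_m$ are given for $m$ in an infinite set. Suppose also that $d_m(\phi_m\cdots\phi_{m'-1}f_{m'},f_m)\leq\eta_m$ for consecutive members $m<m'$ of this set, where $\sum\eta_m<\infty$. Then the projections of the $f_m$ to each fixed stage converge uniformly. They define a \textit{limit map} $f:Y\to X$ with $d_m(\pr_mf,f_m)\leq\sum_{j\geq m}\eta_j$.

The next lemma is a form of Mioduszewski's criterion \cite{Mio}.

\begin{lemma}\label{zigzag}
Let $\psi_m:P_{m+1}\to P_m$, $m\geq l$, be $1$-Lipschitz maps such that $d_m(\psi_m\psi_{m+1},\phi_m\phi_{m+1})\leq\eps_m$, where $\eps_{m+1}\leq\eps_m/2$. Then there is a homeomorphism $h$ of $X$ with $d_l(\pr_lh,\psi_l\pr_{l+1})\leq 2\eps_l$.
\end{lemma}

\begin{proof}
Put $f_m=\psi_m\pr_{m+1}$. Comparing both maps with $\psi_m\psi_{m+1}\psi_{m+2}\pr_{m+3}$ gives $d_m(\phi_m\phi_{m+1}f_{m+2},f_m)\leq\eps_m+\eps_{m+1}$. Let $h$ be the limit map of the $f_m$ with $m\equiv l\pmod 2$, and let $h'$ be the limit map of the others. For $m$ of the appropriate parity, $\pr_mh$ or $\pr_mh'$ is within $2\eps_m$ of $f_m$. Thus, for $m\equiv l\pmod 2$,
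\[
d_m(\pr_mhh',\pr_m)\leq 2\eps_m+2\eps_{m+1}+d_m(\psi_m\psi_{m+1}\pr_{m+2},\pr_m)\leq 4\eps_m.
\]
By \eqref{metric}, $hh'$ is the identity. The other parity shows the same for $h'h$.
\end{proof}

For a compact metric space $X$, the group $\Homeo(X)$ is Polish in the uniform topology. Put $\|h\|=\sup_x d(h(x),x)$. We verify homogeneity by a back-and-forth argument known from proofs of Effros' theorem; see \cite{Ancel}.

\begin{lemma}\label{criterion}
Let $X$ be a continuum. Suppose that for each $\eps>0$ there is $\delta(\eps)>0$ such that $y$ lies in the closure of $\{h(x)\mid h\in\Homeo(X),\ \|h\|<\eps\}$ whenever $d(x,y)<\delta(\eps)$. Then $X$ is homogeneous.
\end{lemma}

\begin{proof}
Fix a complete metric $\rho$ on $\Homeo(X)$. For each homeomorphism $f$ and $j\geq 0$, choose $\eps(f,j)>0$ so that $\|h\|<\eps(f,j)$ implies $\rho(hf,f)<2^{-j}$. Set $\delta(f,j)=\min\{2^{-j},\delta(\eps(f,j))\}$.

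Let $f_0=f_1=\mathrm{id}$, and suppose $d(z_0,z_1)<\delta(f_0,0)$. Given $d(z_j,z_{j+1})<\delta(f_j,j)$, choose $h$ with $\|h\|<\eps(f_j,j)$ and $d(h(z_j),z_{j+1})<\delta(f_{j+1},j+1)$. Put $z_{j+2}=h(z_j)$ and $f_{j+2}=hf_j$. The sequences $f_{2j}$ and $f_{2j+1}$ converge to homeomorphisms $f$ and $f'$, and $f(z_0)=f'(z_1)$. Hence all orbits of $\Homeo(X)$ are open. As $X$ is connected, there is only one.
\end{proof}

\section{Mirrored Polyhedra}\label{secmirror}

\begin{definition}
A \textit{mirrored polyhedron} is a non-empty polyhedron $K$ together with a finite family $(A_v)_{v\in V}$ of subpolyhedra, called \textit{mirrors}. An index $v$ is \textit{active} at $a\in K$ if $a\notin A_v$. If $F$ is a non-empty finite set or $F=C$, let $K[F]$ be the quotient of $K\times F^V$ in which
\[
[a,c]=[a,c']\quad\text{if and only if}\quad c_v=c'_v\text{ for all $v$ active at $a$.}
\]
We call $a$ the \textit{$K$-coordinate} of $[a,c]$ and, for active $v$, we call $c_v$ the \textit{label} of $v$.
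\end{definition}

For example, if $I$ has the single mirror $\{0\}$, then $I[C]$ is the Cantor fan.

After embedding $F$ in $\mathbb R$, the formula $[a,c]\mapsto(a,(\dist(a,A_v)c_v)_{v\in V})$ embeds $K[F]$ in a Euclidean space. Thus the label of $v$ is continuous where $v$ is active, and $K[F]$ is a polyhedron when $F$ is finite. If $F\subseteq C$, then $K[F]\subseteq K[C]$.

A triangulation of $K$ is \textit{adapted} if all mirrors are full subcomplexes. In that case, an index is active at $a$ exactly when it is active at some vertex of the smallest simplex containing $a$. Consequently, for finite $F$, the sets $[\sigma,c]=\{[a,c]\mid a\in\sigma\}$ are the simplices of a triangulation of $K[F]$. A subpolyhedron of $K$ is mirrored by its intersections with the $A_v$.

\begin{definition}
A \textit{morphism} $f:L\to K$ of mirrored polyhedra is a $UV^n$-map together with a bijection of index sets under which the mirrors of $L$ are the preimages of the mirrors of $K$.
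\end{definition}

Morphisms compose. A morphism $f$ induces maps $L[F]\to K[F]$ with the same fibers as $f$, so these are $UV^n$-maps when $F$ is finite.

\begin{definition}
Let $\Delta$ be the simplex of probability vectors on $\Sigma$. Call $i\in\Sigma^V$ \textit{admissible} for $\mu\in\Delta^V$ if $\mu_v(i_v)\geq 1/(2q)$ for every $v\in V$. The \textit{expansion} of $K$ is the polyhedron
\[
EK=\{([a,i],\mu)\in K[\Sigma]\times\Delta^V\mid i\text{ is admissible for }\mu\},
\]
with the mirrors $\{\mu_v(s)=0\}$, indexed by $(v,s)\in V\times\Sigma$. We write its points as $[a,i,\mu]$, always with $i$ admissible for $\mu$, and define $e:EK\to K$ by $e[a,i,\mu]=a$.
\end{definition}

Two features of this definition matter. First, the new mirrors depend only on $\mu$. Second, every $\mu_v$ has a coordinate of size at least $1/q$. Hence, if $v$ is inactive at $a$, we may choose $i_v$ so that the admissibility inequality is strict.

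Since $(v,i_v)$ is active at $[a,i,\mu]$, there is a well-defined map
\[
\hat e:(EK)[F]\to K[\Sigma\times F],\qquad
\hat e\big[[a,i,\mu],c\big]=\big[a,(i_v,c_{(v,i_v)})_{v\in V}\big].
\]
For $F=C$, its target is $K[C]$.

\begin{lemma}\label{expansion}
If $F$ is finite, then $\hat e$ is a $UV^n$-map.
\end{lemma}

\begin{proof}
For each $v$, the vector $\mu_v$ and the labels of the active indices $(v,s)$ together form a point of the join $J$ of $q$ copies of $F$. The fiber over $[a,(i_v,c_v)_{v\in V}]$ is a product with one factor for each $v$. If $v$ is inactive at $a$, the factor is all of $J$, which is $(q-2)$-connected. If $v$ is active, the factor consists of the points of $J$ whose barycentric coordinate at the vertex $c_v$ of the $i_v$-th copy of $F$ is at least $1/(2q)$. This set contracts linearly to that vertex.
\end{proof}

To use this with Cantor-valued labels, we first reduce to finitely many labels.

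\begin{lemma}\label{finite}
Let $K$ be a mirrored polyhedron. There is a homotopy $r_t:K[C]\to K[C]$, starting at the identity and moving $K$-coordinates as little as we wish, such that:
\begin{enumerate}
\item $r_t(K[F])\subseteq K[F]$ for all finite $F\subseteq C$;
\item for each map $\alpha$ from a sphere or ball to $K[C]$, the image of $r_1\alpha$ lies in $K[F]$ for some finite $F\subseteq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a fine adapted triangulation and put $\theta=1/(2+\dim K)$. Define $r_1:K\to K$ by replacing each barycentric coordinate $t$ by $(t-\theta)^+$ and normalizing. Let $r_t$ be the linear homotopy from the identity to $r_1$. It maps every simplex, and hence every mirror, into itself. Thus $r_t[a,c]=[r_t(a),c]$ is well defined and satisfies (1).

Each $A_v$ has an open neighborhood $N_v$ with $r_1(N_v)\subseteq A_v$. The domain of $\alpha$ is locally connected, so the label of $v$ along $\alpha$ is locally constant where $v$ is active. It therefore takes finitely many values on the compact set where the $K$-coordinate lies outside $N_v$. Everywhere else, $r_1$ forgets this label.
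\end{proof}

\begin{definition}
Let finitely many morphisms $L\to P$ be given, along with an adapted triangulation of $P$. A \textit{skeleton} for these data is the $(n+1)$-skeleton $K$ of an adapted triangulation of $L$ in which the preimage of each simplex of $P$ under each of the morphisms is a subcomplex.
\end{definition}

In this situation, each of the morphisms maps every simplex of $L$ into a simplex of $P$. For finite $F$, the polyhedron $K[F]$ is the $(n+1)$-skeleton of $L[F]$.

\begin{lemma}\label{onestep}
Let $K$ be a skeleton for a morphism $p:L\to P$ and a triangulation of $P$ of mesh at most $\eps>0$ in some compatible metric. Let $\hat\phi$ be the composite
\[
(EK)[C]\xrightarrow{\ \hat e\ }K[C]\subseteq L[C]\longrightarrow P[C].
\]
Suppose $0\leq k\leq n$, $\alpha:S^k\to(EK)[C]$ is a map, and $\beta:B^{k+1}\to P[C]$ extends $\hat\phi\alpha$. Then $\alpha$ has an extension $\beta':B^{k+1}\to(EK)[C]$ such that the $P$-coordinates of $\hat\phi\beta'$ and $\beta$ are within $2\eps$.
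\end{lemma}

\begin{proof}
Deform $\alpha$ by Lemma \ref{finite}, and insert the image of this homotopy into $\beta$ along a thin boundary collar. A solution of the new problem gives a solution of the old one when the reverse homotopy is inserted along another thin collar. The error in $P$-coordinates is arbitrarily small. We may thus assume that $\alpha$ involves only finitely many labels.

Next apply Lemma \ref{finite} to $P$. Replace $\beta$ by $r_1\beta$, with the homotopy $r_t\hat\phi\alpha$ along a thin collar. Now $\beta$ also involves only finitely many labels, and its boundary values are unchanged. Choose a finite $F\subseteq C$ such that $\alpha$ maps into $(EK)[F]$ and $\beta$ maps into $P[F']$, where $F'=\Sigma\times F$.

By Lemma \ref{lifting}, $\beta$ has an approximate lift to $L[F']$ extending $\hat e\alpha$. As $k+1\leq n+1$, we can push this lift off the simplices of dimension greater than $n+1$, in order of decreasing dimension. Points in the $(n+1)$-skeleton stay fixed, and every point stays in each simplex that contained it. The result maps into $K[F']$, and its $P$-coordinate has changed by at most $\eps$. Finally, lift approximately through $\hat e$, using Lemmas \ref{expansion} and \ref{lifting}. All errors other than the one from pushing can be made to total less than $\eps$.
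\end{proof}

\section{Continuation and Moving Lemmas}\label{secspans}

A \textit{span} on a mirrored polyhedron $P$ is a pair of morphisms $p,w:L\to P$. We regard it as an approximation to a homeomorphism sending $p(z)$ to $w(z)$. The first lemma continues a span from one stage to the next.

\begin{lemma}[Continuation]\label{continuation}
Let $K$ be a skeleton for a span $p,w:L\to P$ and an adapted triangulation of $P$. There is a span $p',w':R\to EK$ such that, for every $z\in R$, the points $pep'(z)$ and $wew'(z)$ lie in a common simplex of $P$.
\end{lemma}

\begin{proof}
Let $V$ be the index set of $P$. For $f\in\{p,w\}$, define $f_*:EK\to EP$ by $f_*[a,i,\mu]=[f(a),i,\mu]$, where $i$ and $\mu$ are reindexed by the bijection belonging to $f$. Let $R$ consist of the pairs $(y,y')\in EK\times EK$ such that
\[
p_*(y),\,w_*(y')\in[\sigma,i]\times\{\mu\}
\]
for some simplex $\sigma$ of $P$, some $\mu\in\Delta^V$, and some $i$ admissible for $\mu$. There are finitely many pairs $(\sigma,i)$, each giving a closed semialgebraic condition, so $R$ is a polyhedron. Give it the mirrors $\{\mu_v(s)=0\}$, and let $p',w'$ be its two projections. It remains only to check that their fibers are $n$-connected.

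Fix $y\in EK$ and write $p_*(y)=(\xi,\mu)$, with $\xi\in P[\Sigma]$. Let $S$ be the union of the simplices $[\sigma,i]$ that contain $\xi$ and have $i$ admissible for $\mu$. This is a non-empty subcomplex of $P[\Sigma]$, and it contracts linearly to $\xi$. Its preimage $S'$ under the $UV^n$-map $L[\Sigma]\to P[\Sigma]$ induced by $w$ is therefore an $n$-connected subcomplex. After reindexing, every point of $S'$ has the form $[a,i]$ with $i$ admissible for $\mu$. Hence the fiber of $p'$ over $y$ is homeomorphic to $S'\cap K[\Sigma]$. This is the $(n+1)$-skeleton of $S'$, so it is $n$-connected. The argument for $w'$ is symmetric.
\end{proof}

The second lemma supplies new spans. It must move every point lying over a given neighborhood, and for this we use two spans with the same first morphism.

\begin{lemma}[Moving]\label{moving}
Let $K$ be a mirrored polyhedron, let $a,b\in EK$, and let $U\subseteq K$ be a connected open set containing $e(a)$ and $e(b)$. There are an open neighborhood $W$ of $a$ and morphisms $p,w^+,w^-:R\to EK$ such that, for every $z\in R$:
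\begin{enumerate}
\item for each sign, $ep(z)$ and $ew^\pm(z)$ are equal or both lie in $U$;
\item if $p(z)\in W$, then at least one of $w^+(z),w^-(z)$ is joined to $b$ by a path in a fiber of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a homotopy of $EK$ that leaves $\mu$ unchanged. Write $a=[a_0,i,\mu^0]$, choosing $i$ so that $\mu^0_v(i_v)\geq 1/q$ for all $v$ inactive at $a_0$. Take an adapted triangulation of $K$ in which $a_0$ is a vertex whose closed star lies in $U$. Let $\lambda(x)$ be the barycentric coordinate of $x$ at $a_0$. Define $r_t:K\to K$ by moving $x$ the fraction $t\min\{1,2\lambda(x)\}$ of the way to $a_0$. This homotopy fixes the complement of the open star and maps each simplex into itself. It therefore induces a homotopy $r_t[x,i',\mu]=[r_t(x),i',\mu]$ of $EK$.

For all $y=[x,i',\mu]$ in a sufficiently small open neighborhood $W_0$ of $a$, we have $r_1(x)=a_0$ and $i'_v=i_v$ for every $v$ active at $a_0$. For the other $v$, we have $\mu_v(i_v)>1/(2q)$. Thus $i$ is admissible for $\mu$, and $r_1(y)=[a_0,i,\mu]$. Choose a semialgebraic map $\chi:EK\to I$ with closed support in $W_0$ that equals $1$ on an open neighborhood $W$ of $a$. Choose also a semialgebraic path $\gamma$ in $U$ from $a_0$ to $e(b)$. Define
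\[
H(y,t)=
\begin{cases}
r_{2t}(y), & t\leq 1/2,\\
[\gamma((2t-1)\chi(y)),i,\mu], & t\geq 1/2,\ y\in W_0,\\
r_1(y), & t\geq 1/2,\ y\notin W_0.
\end{cases}
\]
This semialgebraic homotopy starts at the identity and preserves $\mu$. The image under $e$ of each track $H(\{y\}\times I)$ is a point or lies in $U$. For $y\in W$, we have $H(y,1)=[e(b),i,\mu]$.

Write $b=[e(b),j,\nu]$. For each $v$, choose a permutation of $\Sigma$ taking $i_v$ to $j_v$. Applying these permutations both to the labels in $K[\Sigma]$ and to the coordinates of the vectors $\mu_v$ gives an automorphism $g$ of the mirrored polyhedron $EK$, with $eg=e$. The set of $\mu$ for which $j$ is admissible is convex. Hence
\begin{equation}\label{arrive}
gH(y,1)\text{ is joined to $b$ by a path in a fiber of $e$ whenever }y\in W.
\end{equation}

Next we convert $H$ into maps with contractible fibers. Let $T$ be the triangle $\{(s,t)\mid s,t\geq 0,\ s+t\leq 1\}$. Let $M$ be the quotient of $EK\times T$ in which $(y,s,0)$ and $(y',s',0)$ are identified when $H(y,s)=H(y',s')$. It is a polyhedron, being the image of $(y,s,t)\mapsto(H(y,s),t,ts,ty)$, and its part $\{t=0\}$ is a copy of $EK$. Define $u:M\to EK$ and $f:M\to EK\times I$ by
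\[
u(y,s,t)=H(y,s+t),\qquad f(y,s,t)=\big(H(y,(s-t)^+),(t-s)^+\big).
\]
A fiber of $u$ contracts to its unique point in $\{t=0\}$ when we decrease $t$ with $s+t$ fixed. The fiber of $f$ over $(y,0)$ contracts in the same way with $s-t$ fixed. For $\tau>0$, the fiber over $(y,\tau)$ is the non-empty segment $\{y\}\times\{t-s=\tau\}$. So $u$ and $f$ are $UV^n$-maps. Moreover,
\begin{equation}\label{top}
f(\zeta)=(y,1)\quad\text{implies}\quad u(\zeta)=H(y,1).
\end{equation}

Finally, define $\rho^\pm:S^{n+2}\to I$ by $\rho^\pm(\xi)=\min\{1,1\pm\xi_1\}$. Their fibers are points, $(n+1)$-spheres, and hemispheres, all of which are $n$-connected. Put
\[
R=\{(y,\xi,\zeta^+,\zeta^-)\in EK\times S^{n+2}\times M\times M\mid f(\zeta^\pm)=(y,\rho^\pm(\xi))\},
\]
and let $p$ and $w^\pm$ send this point to $y$ and $gu(\zeta^\pm)$, respectively. The projection $R\to EK\times S^{n+2}$ has contractible fibers, so $p$ is a $UV^n$-map. The projection to $\zeta^+$ is obtained by first forgetting $\zeta^-$ and then forgetting $(y,\xi)$. The fibers of these two steps are fibers of $f$ and of $\rho^+$. Hence $w^+$ is a $UV^n$-map, and likewise $w^-$.

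Give $R$ the mirrors pulled back by $p$. The points $y$ and $u(\zeta^+)$ lie on one track of $H$, as do $y$ and $u(\zeta^-)$. They therefore have the same $\mu$, so $w^+$ and $w^-$ are morphisms. The same observation gives (1). For every $\xi$, one of $\rho^\pm(\xi)$ equals $1$, so (2) follows from \eqref{top} and \eqref{arrive}.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{secproof}

\subsection{The inverse sequence}

Let $P_0=I$, with the single mirror $\{0\}$ and the usual metric $d_0$. For each $m\geq 0$, we construct a morphism $p_m:L_m\to P_m$, a finite family $\scrw_m$ of further morphisms $L_m\to P_m$, and a skeleton $K_{m+1}\subseteq L_m$. We then set
\[
P_{m+1}=EK_{m+1},\qquad \phi_m=p_me:P_{m+1}\to P_m.
\]
Let $\hat\phi_m:P_{m+1}[C]\to P_m[C]$ be the map of Lemma \ref{onestep}. The Cantor fan $P_0[C]$ is contractible, so that lemma shows inductively that each $P_m[C]$ is $n$-connected. In particular, each $P_m$ is path connected. Given $P_m$, we make the following choices in order.

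\medskip
\noindent\textit{Step 1: metrics.} For $m\geq 1$, choose a compatible metric $d_m$ on $P_m$ for which $\phi_{m-1}$ and all maps $we$, $w\in\scrw_{m-1}$, are $1$-Lipschitz. For instance, add the pullbacks of $d_{m-1}$ under these maps to the Euclidean metric. Define also
\[
D_m(a,b)=\inf\{\diam\phi_{m-1}(\gamma(I))\mid\gamma\text{ is a path in $P_m$ from $a$ to $b$}\}.
\]
This is a pseudometric on $P_m$. It is continuous because $P_m$ is locally path connected, and $d_{m-1}(\phi_{m-1}(a),\phi_{m-1}(b))\leq D_m(a,b)$.

\medskip
\noindent\textit{Step 2: old spans.} For $m\geq 1$ and each $w\in\scrw_{m-1}$, apply Lemma \ref{continuation} to $(p_{m-1},w)$ and the skeleton $K_m$. Record the resulting span on $P_m$.

\medskip
\noindent\textit{Step 3: new spans.} For $m\geq 2$, consider the compact set
\[
\Pi_m=\{(a,b)\in P_m\times P_m\mid D_{m-1}(\phi_{m-1}(a),\phi_{m-1}(b))\leq 2^{1-m}\}.
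\]
Given $(a,b)\in\Pi_m$, join $\phi_{m-1}(a)$ to $\phi_{m-1}(b)$ by a path whose image in $P_{m-2}$ has diameter less than $2^{2-m}$. Let $N$ be the union of the simplices of $P_{m-1}$ that meet this path. By Step 5 at the previous stage, these have diameter at most $2^{1-m}$, so $\diam\phi_{m-2}(N)<2^{3-m}$.

Since $p_{m-1}$ is a closed map with connected fibers, the subcomplex $p_{m-1}^{-1}(N)$ is connected. So is its $(n+1)$-skeleton, which contains $e(a)$ and $e(b)$. These two points therefore lie in a connected open set $U\subseteq K_m$ with
\begin{equation}\label{smallU}
\diam\phi_{m-2}p_{m-1}(U)<2^{3-m}.
\end{equation}
Apply Lemma \ref{moving} to $a,b,U$, obtaining $W$ and $p,w^\pm:R\to P_m$. Put $W'=\{b'\in P_m\mid D_m(b,b')<2^{-m-1}\}$. Finitely many of the open sets $W\times W'$ cover $\Pi_m$. Record the corresponding triples $(p,w^+,w^-)$.

\medskip
\noindent\textit{Step 4: a common domain.} Let $p_m:L_m\to P_m$ be the fiber product of the first morphisms $R\to P_m$ of all recorded spans and triples, with mirrors pulled back from $P_m$. For $m=0$ nothing has been recorded, and $L_0=P_0$. Each projection $L_m\to R$ is a morphism, since its fibers are finite products of $n$-connected polyhedra.

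Let $\scrw_m$ consist of all the remaining recorded morphisms, each composed with the appropriate projection. The member of $\scrw_m$ that arises from $w\in\scrw_{m-1}$ in Step 2 is called the \textit{successor} of $w$.

\medskip
\noindent\textit{Step 5: the skeleton.} Let $\eps_0=1$. For $m\geq 1$, choose $0<\eps_m\leq\eps_{m-1}/2$ so that
\begin{equation}\label{epschoice}
d_m(a,b)\leq 2\eps_m\quad\text{implies}\quad D_m(a,b)\leq 2^{-m-1}.
\end{equation}
In particular, $\eps_m\leq 2^{-m}$. Let $Z_m\subseteq P_m$ be the preimage of $1\in P_0$. Choose an adapted triangulation of $P_m$, of $d_m$-mesh at most $\eps_m$, in which $Z_m$ is a subcomplex. Let $K_{m+1}$ be a skeleton for this triangulation and the morphisms $p_m$ and $w\in\scrw_m$.

\medskip
This completes the recursion. Set $X=\varprojlim(P_m,\phi_m)$. Since $\phi_m$ factors through $K_{m+1}$, the compact metric space $X$ is also an inverse limit of the $K_m$. Hence $\dim X\leq n+1$.

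\subsection{Properties of the limit}

The mirrors of $P_m$, $L_m$, and $K_{m+1}$ are indexed by the words in $\Sigma^m$. We first observe that a point of $X$ determines its own labels.

\begin{lemma}\label{labels}
Forgetting labels defines a homeomorphism $\varprojlim(P_m[C],\hat\phi_m)\to X$.
\end{lemma}

\begin{proof}
Let $x\in X$, and let $v$ be active at $x_m$. Write $x_{m+1}=[z,i,\mu]$. Then $v$ is active at $z$, so the letter $s_1=i_v$ is determined by $x_{m+1}$, and $(v,s_1)$ is active at $x_{m+1}$. Repeating this gives letters $s_1,s_2,\dots$. Compatibility with $\hat\phi_m$ says precisely that the label of each such $v$ is $s_1$ followed by the label of $(v,s_1)$. Thus there is exactly one compatible system of labels over $x$, namely the one assigning $(s_1,s_2,\dots)$ to $v$. The map is therefore a continuous bijection of compact metric spaces.
\end{proof}

\begin{lemma}\label{connected}
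$X$ is an $n$-connected continuum that maps onto the Cantor fan.
\end{lemma}

\begin{proof}
Let $\alpha:S^k\to X$ with $0\leq k\leq n$. By Lemma \ref{labels}, it gives compatible maps $\alpha_m:S^k\to P_m[C]$. Extend $\alpha_0$ over $B^{k+1}$, using the contractibility of $P_0[C]$. Lemma \ref{onestep} now gives successive extensions of the $\alpha_m$ whose $P_m$-coordinates $f_m$ satisfy $d_m(\phi_mf_{m+1},f_m)\leq 2\eps_m$. Their limit map $B^{k+1}\to X$ extends $\alpha$. So $X$ is $n$-connected, and in particular path connected.

Consider the map $X\to P_0[C]$ given by Lemma \ref{labels}. As in that proof, each $a\in Z_m$ determines the first $m$ letters of the label in $P_0[C]$. They form a word $\omega_m(a)\in\Sigma^m$ that depends continuously on $a$ and is active at $a$.

We claim that $\omega_m:Z_m\to\Sigma^m$ is onto. This is clear for $m=0$. If a word $v$ is attained, then it is attained at a vertex $a$ of the subcomplex $Z_m$. The non-empty subcomplex $p_m^{-1}(a)$ contains a point $z\in K_{m+1}$. When every $\mu_{v'}$ is the uniform vector, all $i$ are admissible, and $\omega_{m+1}[z,i,\mu]=(v,i_v)$. This proves the claim.

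For each $c\in C$, the preimages under the $\omega_m$ of the initial segments of $c$ form an inverse sequence of non-empty compact sets. Hence the image of $X$ contains every endpoint $[1,c]$ of the fan. Being path connected, this image is the whole fan.
\end{proof}

\begin{lemma}\label{improve}
Let $m\geq 2$, and let $x,y\in X$ satisfy $D_{m-1}(x_{m-1},y_{m-1})\leq 2^{1-m}$. There is $h\in\Homeo(X)$ with $\|h\|\leq 2^{4-m}$ and $D_m(h(x)_m,y_m)\leq 2^{-m}$.
\end{lemma}

\begin{proof}
The pair $(x_m,y_m)$ lies in $\Pi_m$, hence in one of the sets $W\times W'$ selected in Step 3. Let $b$ and $U$ be the associated point and open set. Put $z=e(x_{m+1})\in L_m$, so that $p_m(z)=x_m\in W$. By Lemma \ref{moving}(2), one of the two associated morphisms, say $w_m\in\scrw_m$, sends $z$ to a point joined to $b$ in a fiber of $e$. Thus $D_m(w_m(z),b)=0$.

Let $w_{m+1},w_{m+2},\dots$ be the iterated successors of $w_m$, and put $\psi_j=w_je:P_{j+1}\to P_j$. These maps are $1$-Lipschitz by Step 1. Lemma \ref{continuation} and Step 5 give $d_j(\psi_j\psi_{j+1},\phi_j\phi_{j+1})\leq\eps_j$. By Lemma \ref{zigzag}, there is a homeomorphism $h$ with
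\begin{equation}\label{approx}
d_m(\pr_mh,w_me\pr_{m+1})\leq 2\eps_m.
\end{equation}
By \eqref{epschoice} and the definition of $W'$,
\[
D_m(h(x)_m,y_m)\leq D_m(h(x)_m,w_m(z))+D_m(b,y_m)\leq 2^{-m}.
\]

Now take any $x'\in X$ and put $z'=e(x'_{m+1})$. By Lemma \ref{moving}(1) and \eqref{smallU}, the images of $x'_m=p_m(z')$ and $w_m(z')$ in $P_{m-2}$ are within $2^{3-m}$. With \eqref{approx}, this gives
\[
d_{m-2}(h(x')_{m-2},x'_{m-2})\leq 2^{3-m}+2\eps_m\leq 2^{4-m}.
\]
The bound on $\|h\|$ follows from \eqref{metric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\eps>0$, choose $l\geq 1$ with $2^{4-l}<\eps$. Choose $\delta>0$ so that $d(x,y)<\delta$ implies $D_l(x_l,y_l)\leq 2^{-l}$. For such $x,y$ and any $m>l$, apply Lemma \ref{improve} successively at the stages $l+1,\dots,m$. The composite $h$ of the resulting homeomorphisms satisfies
\[
\|h\|\leq\sum_{j>l}2^{4-j}<\eps\qquad\text{and}\qquad D_m(h(x)_m,y_m)\leq 2^{-m}.
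\]
Then $d_{m-1}(h(x)_{m-1},y_{m-1})\leq 2^{-m}$, so $d(h(x),y)\leq 2^{-m}$ by \eqref{metric}. As $m$ is arbitrary, Lemma \ref{criterion} shows that $X$ is homogeneous.

By Lemma \ref{connected}, $X$ is $n$-connected and maps onto the Cantor fan, so it is not locally connected. We have seen that $\dim X\leq n+1$. Equality follows from Theorem \ref{lower}, whose proof below is independent of the construction.
\end{proof}

\section{How small can the dimension be?}\label{secdim}

Let $X$ now be any $n$-connected homogeneous continuum, and put $G=\Homeo(X)$. Effros' theorem \cite{Effros} states that for each $x\in X$ the map $G\to X$, $h\mapsto h(x)$, is open. We also use the following consequence of the Jankov--von Neumann theorem \cite[18.1, 21.6, 8.38]{Kechris}: if a closed subset of a product $Y\times Y'$ of Polish spaces projects onto $Y$, then it contains the graph of a continuous map defined on a dense $G_\delta$ subset of $Y$.

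Let $\Delta_k$ be the standard $k$-simplex. Its $i$-th facet is the one opposite vertex $i$. The $i$-th face of a tuple $\mathbf g=(g_0,\dots,g_k)$ is obtained by deleting $g_i$.

\begin{lemma}\label{filling}
For $0\leq k\leq n+1$, there are dense $G_\delta$ sets $\Omega_k\subseteq G^{k+1}$, invariant under diagonal left multiplication, and maps $\Phi(\mathbf g):\Delta_k\to X$ depending continuously on $\mathbf g\in\Omega_k$, such that:
\begin{enumerate}
\item $\Phi(h\mathbf g)=h\circ\Phi(\mathbf g)$ for all $h\in G$;
\item if $k\geq 1$, then the $i$-th face $\mathbf g'$ of $\mathbf g$ lies in $\Omega_{k-1}$, and $\Phi(\mathbf g)$ restricts to $\Phi(\mathbf g')$ on the $i$-th facet.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in X$, and put $\Omega_0=G$ and $\Phi(g)=g(x)$. Given $\Omega_{k-1}$, the tuples all of whose faces lie in $\Omega_{k-1}$ form an invariant dense $G_\delta$ subset of $G^{k+1}$. In the coordinates $(g_0,g_0^{-1}g_1,\dots,g_0^{-1}g_k)$, this set is $G\times Y$ for a dense $G_\delta$ set $Y\subseteq G^k$.

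For each tuple in $\{1\}\times Y$, the maps assigned to its faces fit together to a map $\partial\Delta_k\to X$. This map depends continuously on the tuple, and it extends over $\Delta_k$ because $k-1\leq n$. By the selection statement above, extensions can be chosen continuously on a dense $G_\delta$ subset $Y_0\subseteq Y$. Let $\Omega_k$ correspond to $G\times Y_0$, and define $\Phi$ on it by (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that $X$ is not locally connected. Then there is $\eps>0$ such that every subcontinuum of diameter less than $\eps$ is nowhere dense. Otherwise, there would be subcontinua $N_j$ with diameters tending to zero and interior points $x_j\in N_j$ converging to some $x$. Effros' theorem gives $h_j\to 1$ with $h_j(x)=x_j$. The sets $h_j^{-1}(N_j)$ would be arbitrarily small connected neighborhoods of $x$. By homogeneity every point would have such neighborhoods, which implies local connectedness.

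For $\mathbf g\in G^{n+2}$, $h\in G$, and $0\leq i\leq n+2$, put
\[
\mathbf g^i(h)=(hg_0,\dots,hg_{i-1},g_i,\dots,g_{n+1}).
\]
Each map $(\mathbf g,h)\mapsto(\mathbf g^i(h),h)$ is a homeomorphism of $G^{n+3}$. By the Kuratowski--Ulam theorem \cite[8.41]{Kechris}, we may therefore fix $\mathbf g\in\Omega_{n+1}$ such that, for a comeager set of $h$, all the tuples $\mathbf g^i(h)$ lie in $\Omega_{n+1}$. Put $f=\Phi(\mathbf g)$.

Since $\dim X\leq n$, there is a finite open cover of $X$ of mesh less than $\eps/3$ in which no point belongs to more than $n+1$ members. The components of the preimages of its members under $f$ form an open cover of $\Delta_{n+1}$. Let $\mathscr O$ be a finite subcover. Again, no point belongs to more than $n+1$ members.

For $O\in\mathscr O$, let $N_O$ be the closed $\eps/3$-neighborhood of $f(O)$, and let $Y_O$ be the component of $N_O$ containing $f(O)$. Then $Y_O$ is nowhere dense. By Effros' theorem, applied at any point of $f(O)$, the set of $h$ with $hf(O)\subseteq Y_O$ is nowhere dense in $G$. We can thus choose $h$ outside these finitely many sets, in the comeager set above, and so close to $1$ that all maps $f_i=\Phi(\mathbf g^i(h))$ are within $\eps/3$ of $f$.

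Each $f_i(O)$ is a connected subset of $N_O$, so it either lies in $Y_O$ or misses it. The first alternative holds for $f_0=f$, and the second for $f_{n+2}=hf$. Hence there is $i=i(O)\in\{0,\dots,n+1\}$ with $f_i(O)\cap f_{i+1}(O)=\emptyset$. By Lemma \ref{filling}(2), $f_i$ and $f_{i+1}$ agree on the $i$-th facet. So $O$ misses this facet.

Let $O_i$ be the union of the sets $O$ with $i(O)=i$. Take a partition of unity subordinate to $O_0,\dots,O_{n+1}$, and regard it as a map $\Delta_{n+1}\to\Delta_{n+1}$. It sends each facet into itself, so it has degree one on the boundary and is onto. A preimage of the barycenter lies in every $O_i$, and hence in $n+2$ distinct members of $\mathscr O$. This is a contradiction.
\end{proof}

\begin{corollary}
Let $n\geq 0$ and $d\in\{0,1,2,\dots,\infty\}$. There is a $d$-dimensional, $n$-connected, homogeneous continuum that is not locally connected if and only if $d>n$.
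\end{corollary}

\begin{proof}
Necessity is Theorem \ref{lower}. For finite $d>n$, apply Theorem \ref{main} with $d-1$ in place of $n$. For $d=\infty$, multiply any of these examples by the Hilbert cube.
\end{proof}

\section{Examples}

Write $X_n$ for the continuum of Theorem \ref{main}.

\begin{example}
Let $M$ be a closed connected manifold. Then $X_n\times M$ is a finite-dimensional homogeneous continuum that is not locally connected, and its projection to $M$ induces isomorphisms on $\pi_k$ for $k\leq n$. Thus no finite list of homotopy groups distinguishes a closed manifold from all homogeneous continua that fail to be locally connected. Taking $n=1$ and $\dim M=4$ realizes every finitely presented group as the fundamental group of such a path-connected continuum, of dimension at most six.
\end{example}

\begin{example}
The hypotheses of Theorem \ref{lower} are sharp for each $n\geq 1$. The Cantor fan is contractible and one-dimensional, so homogeneity cannot be dropped. The continuum $X_{n-1}$ shows that ``$n$-connected'' cannot be weakened to ``$(n-1)$-connected,'' and $X_n$ shows that the bound on the dimension cannot be raised.
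\end{example}

\end{document}
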